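\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Ball}{\mathbb B}\newcommand{\Sph}{\mathbb S}\newcommand{\Ext}{\mathbb E}
\newcommand{\ii}{\mathrm i}\newcommand{\lst}{\lesssim_\star}\newcommand{\Os}{O_\star}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\fr}{\mathfrak r}\newcommand{\fd}{\mathfrak d}\newcommand{\bT}{\mathbf T}
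\DeclareMathOperator{\sech}{sech}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ree}{Re}\DeclareMathOperator{\Imm}{Im}

\title{Exterior free-boundary minimal surfaces of every finite topological type and with every boundary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kozyrev has shown that properly embedded minimal surfaces outside the unit ball, with free boundary on the unit
sphere, can have any genus and any number of boundary curves if they have at least two ends. We remove the condition on
the ends. For all $b\geq1$ and $\gamma\geq0$ we construct such a surface with one end, $b$ boundary curves and genus
$\gamma$. Its end is helicoidal. Consequently a connected surface of finite topology with compact nonempty boundary
can be embedded in this way if and only if it is orientable and noncompact.

We also show that every arrangement of finitely many disjoint circles on the sphere is isotopic to the boundary of an
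embedded example of finite total curvature. In particular three nested boundary curves occur, which answers a question
of Kozyrev. Both results use stacks of nearly flat sheets joined by half-catenoids. To obtain one end, we connect the
stack to consecutive sheets of a helicoid with a distant axis.
\end{abstract}

\section{Introduction}

We write $\Ball\subset\R^3$ for the closed unit ball, $\Sph$ for its boundary and $\Ext$ for the closure of its complement.

\paragraph{The objects.} An \emph{exterior free-boundary minimal surface} is a proper minimal surface in $\Ext$ that
ends on $\Sph$ at a right angle. An embedded one of finite topology has two basic invariants. Its \emph{type}
$(\ell,b,\gamma)$ lists the number of ends, the number of boundary curves and the genus. Its \emph{boundary tree} records how
the boundary curves separate the sphere. Section~\ref{sec:def} has the definitions.

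\paragraph{Earlier work.} Inside the ball, Fraser and Li~\cite{FL} asked which topological types occur. Karpukhin,
Kusner, McGrath and Stern~\cite{KKMS} proved that all compact orientable ones do. Outside the ball, Mazet and
Mendes~\cite[Theorem~1.2]{MM} proved that a surface with a single regular end is rotational. So an embedded surface
with one end and finite total curvature has type $(1,1,0)$. Kozyrev~\cite[Theorem~A]{Ko1} proved that every type with
$\ell\geq2$, $b\geq1$, $\gamma\geq0$ is realized by a connected embedded surface of finite total curvature.
In~\cite{Ko2} he found further examples of type $(3,1,\gamma)$, with a planar end.

Two problems remain. The first concerns the types $(1,b,\gamma)\neq(1,1,0)$, which require infinite total curvature. We know of no
earlier example of any of them. The second is posed at the end of~\cite{Ko1}: which boundary trees occur in a given type, and can three
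boundary curves be nested?

\paragraph{Main result.}

\begin{introthm}\label{thm:main}
For all integers $\ell\geq1$, $b\geq1$ and $\gamma\geq0$ there is a connected, properly embedded exterior free-boundary
minimal surface of type $(\ell,b,\gamma)$.
\end{introthm}

\begin{introcor}
A connected surface of finite topology with compact nonempty boundary admits a proper embedding as an exterior
free-boundary minimal surface if and only if it is orientable and noncompact.
\end{introcor}

\begin{proof}
The conditions suffice by Theorem~\ref{thm:main}. A compact minimal surface with boundary on $\Sph$ lies in $\Ball$. A
properly embedded surface in the simply connected manifold $\Ext$, with boundary on $\partial\Ext$, is two-sided.
\end{proof}

\paragraph{The two constructions.} The new case of Theorem~\ref{thm:main} is $\ell=1$.

\begin{introthm}[One end]\label{thm:one}
For all $b\geq1$ and $\gamma\geq0$ there is a connected, properly embedded exterior free-boundary minimal surface of type
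$(1,b,\gamma)$. Its end is helicoidal, and its $b$ boundary curves are nested.
\end{introthm}

Let $T$ be a tree with $b\geq1$ edges and radius $n$. Choose a vertex $v_0$ within distance $n$ of all others, and put
\[
 \gamma_0(T)=1-n+\sum_{v\neq v_0}\bigl(n-\operatorname{dist}(v,v_0)\bigr)\leq(n-1)(b-1).
\]

\begin{introthm}[Every tree]\label{thm:tree}
For all $\ell\geq\max(3,2n)$ and $\gamma\geq\gamma_0(T)$ there is a connected, properly embedded exterior free-boundary
minimal surface of type $(\ell,b,\gamma)$ with boundary tree $T$. It has finite total curvature and parallel catenoidal ends.
\end{introthm}

For a star, $n=1$ and $\gamma_0=0$, so Theorem~\ref{thm:tree} contains the part $\ell\geq3$ of Kozyrev's existence theorem. Three nested curves
occur with finite total curvature whenever $\ell\geq4$ and $\gamma\geq1$, and with one end in every genus.

\paragraph{Why a helicoid helps.} Take a helicoid whose sheets are $pL$ apart and whose axis is at distance about $e^L$ from the
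ball. Between the ball and the axis, a term $\alpha\log|z|$ changes the height of a sheet by about $\alpha L$. So $N$ consecutive sheets can
be pulled to the equator by small growth rates spaced $p$ apart, while all other sheets miss the ball. The $N$ sheets belong to one
end. Hence a bridge between two of them merges two boundary curves and adds a handle. The force that the ball exerts
need not vanish, because helicoidal ends with compact boundary can carry flux, as shown by Meeks and P\'erez~\cite{MP}. Only a
torque has to be balanced.

\paragraph{Structure of the proof.} Sections~\ref{sec:flat}--\ref{sec:nonlinear} construct the stacks. Balancing necks by
forces goes back to Kapouleas~\cite{Ka} and Traizet~\cite{Tr}, and half-catenoidal bridges appear in~\cite{FPZ}. From~\cite{Ko1} we
take three ideas: separating the sheets by a growing Jacobi field, the concavity of the boundary kernel, and balancing
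by a hierarchy of bridge sizes. We run that hierarchy in both directions from a middle interface, which produces nesting.
Our base surface is flat, and we prove the gluing theorem independently, using the second variation form.
Section~\ref{sec:hel} constructs the helicoidal end from Weierstrass data. Section~\ref{sec:proof} joins the two parts.

\paragraph{What is not claimed.} The case $\ell=2$ of Theorem~\ref{thm:main} is quoted from~\cite{Ko1}; no other result of that
paper is assumed. We do not claim that the bounds in Theorem~\ref{thm:tree} are optimal, and we do not determine all
trees of a fixed type.

\section{Definitions and conventions}\label{sec:def}

\begin{definition}
Let $\Sigma$ be a connected surface with compact nonempty boundary. An \emph{exterior free-boundary minimal surface} is a proper
minimal immersion $X\colon\Sigma\to\Ext$ that satisfies $X^{-1}(\Sph)=\partial\Sigma$ and is orthogonal to $\Sph$ there. It has \emph{type}
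$(\ell,b,\gamma)$ if $\Sigma$ is homeomorphic to a compact orientable surface of genus $\gamma$ with $b$ boundary curves, minus $\ell$
interior points.
\end{definition}

\begin{definition}
The \emph{tree} of finitely many disjoint embedded circles in $\Sph$ has a vertex for each complementary region and an edge for
each circle. It determines the circles up to isotopy. The circles are \emph{nested} if the tree is a path. The \emph{boundary tree} of an embedded surface is the tree of its
boundary; this is the boundary graph of Chu and Franz~\cite{CF}.
\end{definition}

We call an end \emph{helicoidal} if, in a conformal coordinate $w\to\infty$, its Gauss map and height differential are
nonzero constant multiples of $e^w(1+o(1))$ and $(1+o(1))dw$. Such an end has infinite total curvature. The \emph{torque} across a closed
curve with unit conormal $\eta$ is $\int X\times\eta\,ds$. On a minimal surface it depends only on the homology class, and
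it vanishes on a free boundary curve.

\paragraph{Polynomial bookkeeping.} The size of the bridges is a small number $\tau$, and $s=|\log\tau|$. As in~\cite{Ko1}, the
notations $A\lst B$ and $A=\Os(B)$ mean $|A|\leq Cs^CB$. In Sections~\ref{sec:finite}--\ref{sec:nonlinear} all constants are uniform on compact sets of
configurations. We fix a H\"older exponent $\nu\in(0,1)$.

\section{The flat sheet and its pole field}\label{sec:flat}

Identify $\R^3$ with $\C\times\R$ and write $z=e^{t+\ii\theta}$. Fix a smooth nonincreasing function $\chi$ on $[1,\infty)$, equal to $1$ near $1$
and to $0$ on $[2,\infty)$. The map
\[
 (z,y)\longmapsto\Bigl(z\sqrt{1-\chi(|z|)y^2},\ y\Bigr),\qquad |z|\geq1,\quad |y|<1\text{ unless }|z|\geq2,
\]
is a diffeomorphism onto its image. It sends $\{t=0\}$ into $\Sph$ and $\{t>0\}$ outside $\Ball$. We use $(z,y)$ as coordinates; for
$|z|\geq2$ they are the Euclidean ones. The metric is $|dz|^2+dy^2+O(|y|)$, and $\partial_\theta$ is a Killing field. The area density of a graph
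$y=f(z)$ is smooth and even in $(f,\nabla f)$, and equals
\begin{equation}\label{eq:density}
 1+\tfrac12|\nabla f|^2-\tfrac12\dv(\chi f^2z)+O(f^4+|\nabla f|^4).
\end{equation}
So the second variation of the flat sheet is $\int|\nabla f|^2+\int_{t=0}f^2d\theta$. Its \emph{Jacobi fields} are the harmonic functions
with $\partial_tf=f$ at $t=0$. One of them is $1+t$.

\begin{lemma}\label{lem:pole}
The function
\[
 P(z)=\tfrac12+\Ree\bigl(z\log(1-1/z)\bigr)=-\tfrac12-\sum_{n\geq1}\frac{\Ree z^{-n}}{n+1}
\]
is a Jacobi field away from $z=1$. With $r=|\log z|$ we have $P=\log r+\frac12+O(r|\log r|)$ near $z=1$, and each
derivative of the remainder costs a factor $r^{-1}$. The function $K(\theta)=P(e^{\ii\theta})$ is even, and $K''<0$ on $(0,2\pi)$.
\end{lemma}

\begin{proof}
We have $(\partial_t-1)P=\Ree\frac z{z-1}-\frac12$, which vanishes on the unit circle. The expansion is read off from the formula.
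The function $g(x)=\int_0^\infty ve^{-|x|v}(1+v^2)^{-1}dv$ has $g''>0$ for $x\neq0$, and its Fourier transform is
\[
 \int_0^\infty\frac{2v^2\,dv}{(1+v^2)(n^2+v^2)}=\frac\pi{|n|+1}.
\]
Comparing Fourier coefficients gives $-K(\theta)=\sum_{m\in\Z}g(\theta+2\pi m)$.
\end{proof}

\section{The finite matching problem}\label{sec:finite}

\subsection{Heights and forces}

Sheets are numbered $1,\dots,N$ from below, and \emph{interface} $i$ lies between sheets $i$ and $i+1$. A \emph{pattern} is a set of
$E\geq0$ bridges $e$, each with an interface $i(e)$ and an angle $\theta_e$. Distinct bridges of equal or adjacent interfaces must have distinct
angles. A \emph{configuration} is a pattern together with numbers $\beta_1<\dots<\beta_N$. Put $c_i=\frac12(\beta_{i+1}-\beta_i)$. Let $C_{ee'}$ be
$2$, $-1$ or $0$ according as $|i(e)-i(e')|$ is $0$, $1$ or larger. The \emph{forces} are
\[
 F_e=c_{i(e)}\sum_{e'\neq e}C_{ee'}\,c_{i(e')}K'(\theta_e-\theta_{e'}).
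\]
Their sum is zero, as $K'$ is odd. The configuration is \emph{balanced} if they all vanish. It is \emph{nondegenerate} if
$(\partial F_e/\partial\theta_{e'})_{e,e'\neq e_0}$ is invertible for some bridge $e_0$.

Put $\alpha_k=\tau s\beta_k$ and $P_e(z)=P(ze^{-\ii\theta_e})$. Given waists $a_e$, define the \emph{sheet fields}
\begin{equation}\label{eq:fields}
 f_k=\alpha_k(1+t)+\sum_{i(e)=k-1}a_eP_e-\sum_{i(e)=k}a_eP_e .
\end{equation}
Near the bridge $e$ we use the coordinate $x=t+\ii(\theta-\theta_e)=re^{\ii\phi}$, $|\phi|\leq\pi/2$.

\begin{lemma}\label{lem:heights}
For small $\tau$ there are $a_e=\tau(c_i+O(1/s))$ and $m_e=\frac12(\alpha_i+\alpha_{i+1})+O(\tau)$, where $i=i(e)$, which depend smoothly on
the configuration and satisfy
\[
 f_{i+1}=m_e+a_e\log\frac{2r}{a_e}+\Os(\tau r),\qquad f_i=m_e-a_e\log\frac{2r}{a_e}+\Os(\tau r)
\]
near $e$, for $r\geq\tau$. Each derivative of the remainders costs a factor $r^{-1}$.
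\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pole} it suffices to solve
\[
 2c_i\tau s+a_e+\sum_{e'\neq e}C_{ee'}a_{e'}K(\theta_e-\theta_{e'})=2a_e\log(2/a_e).
\]
For $\hat a=a/\tau$ this has the form $\hat a_e=c_i+s^{-1}R_e(\hat a)$, with $R_e$ smooth and independent of $\tau$. The right side is a contraction near $\hat a_e=c_{i(e)}$.
Let $m_e$ be the mean of the constant terms of $f_i$ and $f_{i+1}$.
\end{proof}

\subsection{Patterns with a given tree}

The \emph{diagram} of a pattern is the system of curves obtained from $N$ parallel circles on $\Sph$ by a band surgery between
circles $i(e)$ and $i(e)+1$ at each angle $\theta_e$. In this subsection we shift the numbering of the interfaces so that a chosen one has
index $0$, and $S_j$ is the set of angles of interface $j$. Its \emph{gaps} are the arcs of its complement. The bands cut the strip of
interface $j$ into \emph{cells of level $j$}, one over each gap. The two polar caps count as cells of the extreme levels. A band of interface $j$ joins the two cells of levels
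$j\pm1$ over its angle. The regions of the diagram are the classes of cells under these joins. So the tree depends only on the
cyclic orders of the sets $S_j\cup S_{j+1}$.

Call the pattern \emph{interlacing} if no $S_j$ is empty and, for $j\geq0$, each gap of $S_{\pm j}$ contains at most one point of $S_{\pm(j+1)}$.

\begin{proposition}\label{prop:pattern}
For $T,\ell,\gamma$ as in Theorem~\ref{thm:tree} there is an interlacing pattern with tree $T$, with $\ell$ sheets and with $E=\ell+b+2\gamma-2$.
\end{proposition}

\begin{proof}
\emph{The case $\ell=2n$, $\gamma=\gamma_0$.} Root $T$ at $v_0$. We define $S_j=S_{-j}$ for $j=n-1,\dots,0$, and label some gaps by vertices.
Label the cap of level $n$ by $v_0$. Let $S_{n-1}$ have as many gaps as $v_0$ has children, and label the gaps by these children. Given $S_j$, place
$m+1$ points of $S_{j-1}$ in each of its gaps. Here $m$ is the number of children of the label, or $m=0$ if there is no label. Label the $m$ gaps between these points by the children.
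Each remaining gap of $S_{j-1}$ contains exactly one point of $S_j$ and has no label. The pattern is interlacing.

The cells of levels $j$ and $-j$ over the same gap lie in the same region. For $j=1$ they are joined through a point of $S_0$. For
$j\geq2$ they are joined, through a point of $S_{j-1}$, to a pair of cells of levels $\pm(j-2)$, and we use induction. The same applies to the caps. So we
may identify levels $j$ and $-j$. Then an unlabelled cell is joined to exactly one cell of higher level, and a labelled cell to none. Hence every region
contains exactly one labelled cell. The cell of a vertex borders the cell of its parent. So the tree of the diagram has the
vertices of $T$ and contains its edges, and therefore equals $T$.

A vertex $v\neq v_0$ contributes one point to each $S_j$ with $|j|\leq n-\operatorname{dist}(v,v_0)$. Summing gives $E=2n+b+2\gamma_0-2$.

\emph{Adding a sheet.} Put a new sheet on top, with one bridge. The old cap remains one cell, and the new cap is joined to exactly one old
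cell. The tree is unchanged, and $E$ increases by one. After reaching $\ell\geq3$ sheets in this way we have $S_1\neq\emptyset$.

\emph{Adding a handle.} Replace a point of $S_1$ by two nearby points, with no point of $S_{-1}\cup S_0\cup S_2$ between them. Then add to $S_0$ a point
between the two. The pattern remains interlacing. One cell of level $0$ splits, but both halves are joined to the cell of level $2$ to which it
was joined before. The new cell of level $1$ is joined to exactly one old cell, of level $-1$. So the regions are unchanged, and adjacent regions remain adjacent. The tree is
unchanged, and $E$ increases by two.
\end{proof}

The next proof is the argument of~\cite[Section~5]{Ko1}, applied on both sides of interface $0$.

\begin{proposition}\label{prop:balance}
For every interlacing pattern there is a balanced nondegenerate configuration with the same cyclic orders and with all $\beta_k>0$.
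\end{proposition}

\begin{proof}
Take $c_j=\varepsilon^{|j|}$. For $i(e)=j\neq0$ divide $F_e$ by $\varepsilon^{2|j|-1}$, and let $j'$ be the neighbour of $j$ closer to $0$. At $\varepsilon=0$ the equations are
\[
 \sum_{\theta\in S_0\setminus\{\theta_e\}}K'(\theta_e-\theta)=0\quad(j=0),\qquad\sum_{\theta\in S_{j'}}K'(\theta_e-\theta)=0\quad(j\neq0).
\]
A regular polygon solves the first group. Since $K''<0$, the Jacobian of that group is negative definite once one angle $\theta_{e_0}$ is fixed and its
equation is dropped. On each gap of $S_{j'}$ the function $\sum_{\theta\in S_{j'}}K(\cdot-\theta)$ has negative second derivative and tends to $-\infty$ at both ends. Place
$\theta_e$ at its maximum in the prescribed gap, inductively in $|j|$. The full Jacobian is block triangular and invertible. The implicit function theorem gives a solution for small
$\varepsilon>0$, and $F_{e_0}=0$ because the forces sum to zero. Finally add a constant to all $\beta_k$.
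\end{proof}

\subsection{Chains}\label{sub:chain}

For Theorem~\ref{thm:one} we take $N=b+\gamma$, with one bridge $e_i$ of angle $\theta_i$ in each of the interfaces $i=1,\dots,\gamma$ and no others. The first
$\gamma+1$ circles merge into one curve, so the diagram consists of $b$ nested curves. Put $\upsilon_i=\theta_i-\theta_{i-1}-\pi$ for $2\leq i\leq\gamma$, and
$\upsilon_{\gamma+1}=0$. If all $c_i=1$, then
\[
 F_{e_i}=K'(\pi+\upsilon_{i+1})-K'(\pi+\upsilon_i)\qquad(2\leq i\leq\gamma).
\]
These forces vanish at $\upsilon=0$, and their Jacobian $J$ there is triangular and invertible. The angle $\theta_1$ will be determined by the
following number. For $\kappa\in\R$ put
\[
 U_k=\sum_{\substack{1\leq j\leq N,\ j\neq k\\ j\equiv k\ (2)}}\frac{j-\kappa}{k-j},\qquad T_k=-\frac{k-\kappa}2-\frac\ii\pi U_k,\qquad
 \Theta=\sum_{i=1}^\gamma(-1)^{i-1}(T_{i+1}-T_i).
\]

\begin{lemma}\label{lem:Theta}
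If $\gamma\geq1$, then $\Theta\neq0$ for some $\kappa\in(0,1)$.
\end{lemma}

\begin{proof}
As $\Theta$ is affine in $\kappa$, it suffices to show that it does not vanish identically. For odd $\gamma$ we have $\Ree\Theta=-\frac12$. For $\gamma=2m$,
\[
 -\pi\Imm\Theta=U_1+U_{\gamma+1}+2\sum_{k=1}^{\gamma+1}(-1)^kU_k .
\]
Let $b=1$ and $\kappa=m+1$. The terms $(j,k)$ and $(k,j)$ add up to $-1$. So the sums of $U_k$ over odd and over even $k$ are $-\binom{m+1}2$ and
$-\binom m2$. Also $U_1=U_{\gamma+1}=\sum_{l=1}^m\frac{m-2l}{2l}$. Hence $-\pi\Imm\Theta=m\sum_{l=1}^m1/l>0$.

Let $b\geq2$, and consider the coefficient of $\kappa$. The terms with $j\leq\gamma+1$ cancel under $(j,k)\mapsto(\gamma+2-j,\gamma+2-k)$. An even $j\geq\gamma+2$
contributes $M_j=\sum_{l=1}^m2/(j-2l)$, and an odd one contributes $-\frac12(M_{j-1}+M_{j+1})$. The total is $\frac12(M_{\gamma+2}+M_N)$ for even $N$ and
$\frac12(M_{\gamma+2}-M_{N+1})$ for odd $N$. Both are positive.
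\end{proof}

\section{The approximate surfaces}\label{sec:approx}

Put $\rho=\tau^{3/4}$. Fix a small $r_0$ such that the half disks $\{r\leq3r_0\}$ around the bridges of any one sheet are disjoint. Near a bridge
$e$ of interface $i$ define $\sigma$ by $r=a_e\cosh\sigma$, with $\sigma>0$ on sheet $i+1$ and $\sigma<0$ on sheet $i$.

\begin{definition}
For $r\leq\rho$ the surface $M$ is the \emph{neck} $x=a_e\cosh\sigma\,e^{\ii\phi}$, $y=m_e+a_e\sigma$. Outside the half disks $\{r\leq2\rho\}$ it consists
of the graphs of the $f_k$. In between we interpolate the heights by a fixed cutoff function of $r/\rho$. We allow $M$ to be disconnected.
\end{definition}

By Lemma~\ref{lem:heights}, on $\rho\leq r\leq4\rho$ the height of $M$ differs from that of the catenoid by
\begin{equation}\label{eq:mismatch}
 \Os(\tau\rho+\tau^3/\rho^2)=\Os(\tau^{3/2}),
\end{equation}
together with its derivatives in $(\sigma,\phi)$.

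Define a transversal field $V$ along $M$ as follows. On sheet $k$, outside the necks, $V=(-1)^k\partial_y$. For $r\leq\rho/2$ it is the unit normal
$(-1)^{i+1}(-\sech\sigma\,e^{\ii\phi},\tanh\sigma)$ of the catenoid in $(x,y)$-space. In between we interpolate radially. For a function $u$, let
$M_u$ be obtained by adding $uV$ in these coordinates. Since $V$ is tangent to $\{t=0\}$ along $\partial M$, the boundary of $M_u$ lies on $\Sph$. Let $\cA(u)[v]$ be
the first variation of the area of $M_u$ in the direction $vV$. If $\cA(u)=0$, then $M_u$ is minimal and orthogonal to $\Sph$.

\paragraph{The ends.} Compactify each sheet by the coordinate $\zeta=1/z$, and call the result $\overline M$. For a graph $y=\alpha\log|z|+g(\zeta)$, and $v$
supported in $0<|\zeta|<\frac12$, the first variation is
\begin{equation}\label{eq:end}
 \int\Bigl(\frac{\nabla g}W+\alpha\Bigl(1-\frac1W\Bigr)\frac\zeta{|\zeta|^2}\Bigr)\cdot\nabla v,\qquad
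 W^2=1+|\zeta|^2\bigl(\alpha^2-2\alpha\,\zeta\cdot\nabla g+|\zeta|^2|\nabla g|^2\bigr),
\end{equation}
computed in the $\zeta$-plane. Here we have subtracted $\alpha\int\nabla\log|z|\cdot\nabla v=0$. The vector field in~\eqref{eq:end} is a smooth function of
$(\zeta,\alpha,\nabla g)$, also at $\zeta=0$. It equals $\nabla g$ up to cubic terms in $(\alpha,\nabla g)$. We use~\eqref{eq:end} to define $\cA$ for test functions on all of $\overline M$.

\paragraph{Spaces.} Give $\overline M$ the metric $d\sigma^2+d\phi^2$ where $r\leq r_0$, and extend it over the rest with uniformly bounded geometry. Its
area is $O(s)$, and all norms refer to it. Let $\|\cdot\|$ be the $H^1$ norm and $\cX=C^{1,\nu}(\overline M)$. Let $\cY$ be the space of functionals
$v\mapsto\int(h_0v+h_1\cdot dv)$, normed by the infimum of $\|h_0\|_\infty+\|h_1\|_{C^{0,\nu}}$.

Let $Q$ be the derivative of $\cA$ at $0$, a symmetric bilinear form. We compare it with
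\[
 Q_0(u)=\sum_k\Bigl(\int_{M_k}|\nabla u|^2+\int_{M_k\cap\{t=0\}}u^2d\theta\Bigr)+\sum_e\int_{\text{neck }e}(u_\sigma^2+u_\phi^2-2\sech^2\sigma\,u^2)\,d\sigma\,d\phi .
\]
Here $M_k$ is sheet $k$ without its necks, with the flat conformal structure.

\begin{proposition}\label{prop:errors}
The form $Q$ is uniformly elliptic with uniformly bounded $C^{0,\nu}$ coefficients. Moreover:
\begin{enumerate}[nosep]
\item $\|\cA(0)\|_\cY\lst\tau^{3/2}$;
\item $|(Q-Q_0)(u,v)|\lst\tau^{1/4}\|u\|\|v\|$;
\item $\cA-Q$ has Lipschitz constant $O(\tau^{1/3})$ from the ball $\|u\|_\cX\leq\tau^{4/3}$ to $\cY$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\fr=r$ near the bridges and $\fr=r_0$ elsewhere, so that $\fr\geq\tau/C$. On a unit patch the area density of $M_u$ is $\fr^2\Lambda(u/\fr,du/\fr)$, with $\fr$ frozen at one point.
The function $\Lambda$ depends smoothly on its arguments and on the jets of the rescaled surface, of $V$ and of the rescaled ambient metric. These
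jets are uniformly bounded. So the coefficients of $\cA$ are $\fr\nabla\Lambda$, those of $Q$ are $\nabla^2\Lambda$, and the next ones are $O(1/\fr)$. At the ends we
use~\eqref{eq:end} instead. This gives the first sentence and~(3).

For (1), split the test function by a cutoff that varies on $2\rho\leq r\leq4\rho$. On $r\leq4\rho$ compare with the exact catenoid in the flat metric
$|dx|^2+dy^2$, whose first variation is zero. The actual metric differs from the flat one by $O(\rho)$ in rescaled norms. This costs $O(\rho^2)=O(\tau^{3/2})$,
and~\eqref{eq:mismatch} costs $\Os(\tau^{3/2})$. Outside $\{r\leq2\rho\}$ the fields $f_k$ are critical for the quadratic part of~\eqref{eq:density}. The remainder is
cubic and costs $\Os(\fr(\tau/\fr)^3)=\Os(\tau^{3/2})$.

For (2), the neck term of $Q_0$ is the second variation of the flat catenoid. So on $r\leq\rho/2$ the coefficients differ by $O(\rho)$. Elsewhere the
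rescaled surface is within $\Os(\tau/\rho)=\Os(\tau^{1/4})$ of a horizontal plane, and $V$ is equally close to $\pm\partial_y$. So there the coefficients are those
of~\eqref{eq:density} up to $\Os(\tau^{1/4})$, and $\sech^2\sigma=O(\tau^{1/2})$ on the rest of the neck. Integrating the divergence in~\eqref{eq:density} over $M_k$ gives the boundary term of $Q_0$, and terms
$O(\rho)\|u\|\|v\|$ on the arcs $r=\rho$.
\end{proof}

\section{The linear problem}\label{sec:linear}

Fix $\varpi\in C_c^\infty(\R)$ with $\varpi\geq0$, $\varpi(0)=1$ and $\int(\varpi'^2-2\sech^2\sigma\,\varpi^2)<0$; a wide cutoff of the constant $1$ will do. Let $\psi_e=\varpi(\sigma)\sech\sigma\sin\phi$ on the
neck $e$, extended by zero, and put
\[
 H=\Bigl\{u\in H^1(\overline M):\int u\psi_e=0\text{ for all }e\Bigr\}.
\]
Then $H=H_+\oplus H_-$. Here $H_+$ consists of the functions in $H$ with mean zero on every waist $\{\sigma=0\}$, and $H_-$ is spanned by the copies of
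$\varpi(\sigma)$ on the necks.

\begin{lemma}\label{lem:coercive}
We have $\|u\|^2\lst Q_0(u)$ on $H_+$ and $\|u\|^2\leq-CQ_0(u)$ on $H_-$.
\end{lemma}

\begin{proof}
The second claim is the choice of $\varpi$. Let $u\in H_+$. Each $M_k$ is a fixed surface with strips of length $O(s)$ attached. By the Poincar\'e inequality, the
sheet terms of $Q_0$ control $\|u\|^2_{H^1(M_k)}$ up to a power of $s$. They likewise control the squares of the means of $u$ on the arcs $r=\rho$.

A neck is $[-S,S]\times[-\frac\pi2,\frac\pi2]$, with $S\to\infty$ and $S=O(s)$. Expand $u$ in the functions $\cos n(\phi+\frac\pi2)$. The coefficient $v$ of the $n$th one
contributes a positive multiple of
\[
 q_n(v)=\int_{-S}^S\bigl(v'^2+(n^2-2\sech^2\sigma)v^2\bigr).
\]
For $n\geq2$ this is at least $\frac12\int(v'^2+n^2v^2)$.

For $n=1$ we have $\int v\varpi\sech\sigma=0$, and we claim $q_1(v)\geq\|v\|_{H^1}^2/C$ for large $S$. Otherwise there is a sequence of unit norm, with $S\to\infty$ and $\limsup q_1\leq0$. It has a local weak
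limit $v\in H^1(\R)$ with $2\int v^2\sech^2\sigma\geq1$ and $q_1(v)\leq0$. On $\R$ the form $q_1$ is nonnegative, with kernel spanned by $\sech\sigma$. This
contradicts the constraint.

For $n=0$ we have $v(0)=0$. On $[0,S]$ write $v=w\tanh\sigma$. Then
\[
 q:=\int_0^S(v'^2-2\sech^2\sigma\,v^2)=\int_0^Sw'^2\tanh^2\sigma+w(S)^2\tanh S\sech^2S\geq0 .
\]
Cauchy--Schwarz gives $\sup v^2\leq C(v(S)^2+Sq)$. Hence $\|v\|^2_{H^1(0,S)}\lst q+v(S)^2$, and $v(S)^2$ is controlled by the sheets. The same holds on
$[-S,0]$. All contributions to $Q_0$ are nonnegative, so we may add the estimates.
\end{proof}

\begin{proposition}\label{prop:inverse}
For every $f\in\cY$ there are unique $u\in\cX\cap H$ and $\lambda\in\R^E$ with $Q(u,v)=f[v]+\sum_e\lambda_e\int\psi_ev$ for all $v$. They satisfy
$\|u\|_\cX+|\lambda|\lst\|f\|_\cY$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:errors}(2), Lemma~\ref{lem:coercive} also holds for $Q$. For $u=u_++u_-\in H$,
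\[
 (\|u_+\|+\|u_-\|)^2\lst Q(u_+)-Q(u_-)=Q(u,u_+-u_-).
\]
So the symmetric form $Q$ is invertible on $H$, with inverse of norm $\lst1$. The area of $\overline M$ is $O(s)$, so the solution satisfies $\|u\|\lst\|f\|_\cY$. The
functional $Q(u,\cdot)-f$ vanishes on $H$. This defines $\lambda$, and testing with $\psi_e$ bounds it. The local $C^{1,\nu}$ estimates for equations in divergence
form with the natural boundary condition~\cite{Li}, applied on unit patches, bound $\|u\|_\cX$.
\end{proof}

\section{The nonlinear problem and the forces}\label{sec:nonlinear}

To attach the helicoid later, we allow a source $h=(h_1,\dots,h_N)$. Its components are continuous functions supported in $4\leq|z|\leq5$, with
$|h_k|\leq\tau^2$. Write $\mathcal M(y)=\dv\bigl(\nabla y/\sqrt{1+|\nabla y|^2}\bigr)$, and let $y_k=f_k+(-1)^ku$ be the height of sheet $k$ of $M_u$.

\begin{proposition}\label{prop:solve}
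For small $\tau$ there are unique $u\in H$ with $\|u\|_\cX\leq\tau^{4/3}$ and $\lambda\in\R^E$ such that
\begin{equation}\label{eq:projected}
 \cA(u)[v]=\sum_e\lambda_e\int\psi_ev-\sum_k(-1)^k\int_{\text{sheet }k}h_kv\,dx_1dx_2\qquad\text{for all }v.
\end{equation}
The solution depends continuously on the configuration and on $h$, and it is smooth where $|z|<4$ or $|z|>5$. For $|z|>2$ we have $\mathcal M(y_k)=h_k$, and
$y_k-\alpha_k\log|z|$ is a smooth function of $1/z$ near infinity.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:errors} and~\ref{prop:inverse}, the equation is a fixed point problem on the given ball for a map with Lipschitz constant
$\Os(\tau^{1/3})$. The value of this map at $0$ is $\Os(\tau^{3/2})$, so it has a unique fixed point. For fixed $\tau$, the surfaces $\overline M$ of nearby
configurations can be identified so that all data vary smoothly, and then the fixed point varies continuously. The rest is elliptic regularity, applied to~\eqref{eq:end}
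at the ends.
\end{proof}

Let $\xi_e$ be a radial cutoff on $M$, equal to $1$ on the part $r\leq r_0$ around $e$ and to $0$ outside $r\leq2r_0$. The \emph{actual force} $\Phi_e$ is the first
variation of the area of $M_u$ along $\xi_e\partial_\theta$. Let $\bT_k$ be the torque across the circle $|z|=3$ of sheet $k$, with conormal pointing to infinity.

\begin{proposition}\label{prop:force}
\begin{enumerate}[nosep]
\item $\Phi_e=\pi\tau^2(F_e+o(1))$ as $\tau\to0$, uniformly in the configuration and in $h$.
\item $|\lambda_e|/C\leq|\Phi_e|\leq C|\lambda_e|$.
\item The sum $\bT$ of the $\bT_k$ over a component of $M$ has vertical part $\sum\Phi_e$ and satisfies $|\bT|\leq C\sum|\Phi_e|$. These sums run over the bridges of that component.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be a unit rotation field about an axis through the origin. Along $M_u$ write $Z=v_ZV+Z'$, with $Z'$ tangent to $M_u$. As $Z$ and $V$ are tangent to $\Sph$, the field $Z'$ is tangent to the
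boundary. So $\Phi_e=\lambda_e\int\psi_ev_{\partial_\theta}$ by~\eqref{eq:projected}. On the support of $\psi_e$ we have $u=o(a_e)$ in $C^1$. Hence $v_Z=O(1)$ there, and
$v_{\partial_\theta}=\pm\sech\sigma\sin\phi+o(1)$. This proves~(2). The first variation along the Killing field $Z$ of the part $|z|\leq3$ of a component is zero. So the flux of $Z$ through the
circles $|z|=3$ equals $\sum\lambda_e\int\psi_ev_Z$, which proves~(3).

For (1), only the half annuli $r_0\leq r\leq2r_0$ contribute, since $\partial_\theta$ is Killing. Write $\xi=\xi_e$, and let $\mathcal F(t,y,\nabla y)\,dt\,d\theta$ be the area
element. A graph $y$ contributes $\int(\mathcal F\xi_\theta-y_\theta\,\mathcal F_{\nabla y}\cdot\nabla\xi)\,dt\,d\theta$. By~\eqref{eq:density} and an integration by parts, this is
\[
 B(y)=\int\Bigl(\tfrac12|\nabla y|^2\xi_\theta-y_\theta\nabla y\cdot\nabla\xi\Bigr)dt\,d\theta+\tfrac12\int_{t=0}y^2\xi_\theta\,d\theta
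\]
up to fourth order terms. Therefore $\Phi_e=B(f_i)+B(f_{i+1})+\Os(\tau^{7/3})$, where $i=i(e)$.

Write $f_{i+1}=a_eP_e+g^+$ and $f_i=-a_eP_e+g^-$, so that $g^\pm$ are smooth Jacobi fields on the half disk. If a Jacobi field $f$ is smooth on the support of $\xi$, then $-B(f)$ is the second variation form evaluated on $f$ and
$\xi f_\theta$, which is zero. Thus $B(g^\pm)=0$, and $B(f_i)$, $B(f_{i+1})$ do not depend on the radius of the cutoff. Also $B(P_e)=0$ by reflection symmetry. The
cross term of $P_e$ and $g=g^\pm$ is
\[
 \int\bigl(\nabla P_e\cdot\nabla g\,\xi_\theta-\partial_\theta P_e\nabla g\cdot\nabla\xi-g_\theta\nabla P_e\cdot\nabla\xi\bigr)+\int_{t=0}P_eg\,\xi_\theta .
\]
Shrink the cutoff to a point. The boundary integral tends to zero, because $P_e$ is even and $\xi_\theta$ is odd. In the other integral we may replace $P_e$ by $\log r$. The first two terms
then cancel, and the third tends to $\pi g_\theta(0,\theta_e)$. Hence
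\[
 B(f_i)+B(f_{i+1})=\pi a_e\,\partial_\theta(g^+-g^-)(0,\theta_e)=\pi a_e\sum_{e'\neq e}C_{ee'}a_{e'}K'(\theta_e-\theta_{e'}).\qedhere
\]
\end{proof}

\section{The helicoidal end}\label{sec:hel}

This section is independent of the gluing above. Fix $N\geq1$, $\kappa\in(0,1)$ and a small $p>0$. The data are numbers $\alpha_k$ with $|\alpha_k-(k-\kappa)p|\leq p$ and functions
$d_k\in C^4(\R/2\pi\Z)$ of small norm, for $1\leq k\leq N$. The large parameter is $L$, and
\[
 q=pL/\pi,\qquad D=\tfrac12qe^L .
\]
Constants may depend on $p$, but not on $L$ or on the data.

\subsection{Weierstrass data}

Let $\varphi^0,\varphi^1,\omega$ be holomorphic forms with $\varphi^0\varphi^1=-\omega^2$, such that $\varphi^0$ and $\varphi^1$ have no common zero. If the periods vanish, then
\[
 dz=\varphi^0+\overline{\varphi^1},\qquad dx_3=2\Ree\omega
\]
defines a conformal minimal immersion $X=(z,x_3)$. Upper indices are read modulo $2$. The forms $\frac q2e^{\pm w}dw$ and $-\frac{\ii q}2dw$ give the helicoid
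\[
 z+D=q\sinh(\Ree w)\,e^{\ii\Imm w},\qquad x_3=q(\Imm w-\pi\kappa).
\]
For $j\in\Z$ put $w_j=(-1)^jL+\ii\pi j$, $\Delta_j=\{|w-w_j|\leq1\}$ and $\mathsf x_j=(-1)^j(w-w_j)$. Write $z_j=z$ for even $j$ and $z_j=\bar z$ for odd $j$, so
that $dz_j=\varphi^j+\overline{\varphi^{j+1}}$. On $\Delta_j$ the helicoid has $z_j=D(e^{\mathsf x_j}-1)+o(1)$. This is the sheet that passes over the origin at height $(j-\kappa)pL$.

For $1\leq k\leq N$ the unknowns are $\epsilon_k,\delta_k,z_k^0\in\C$ and two functions $A_k,B_k$. These functions are holomorphic on $|\zeta|>1$, vanish at infinity, and are of class
$C^{0,\nu}$ and $C^{1,\nu}$, respectively, up to the circle. All unknowns lie in a ball of small fixed radius $\varepsilon_1\leq1/100$. Define $\zeta_k$ by
\[
 \mathsf x_k=\epsilon_k+3(1+\delta_k)\zeta_k/D ,
\]
and regard $A_k,B_k$ as functions of $\zeta_k$. Let $\tilde w_k$ be the point $\zeta_k=0$, and let $\cD$ be the set of $w\in\C$ with all $|\zeta_k|\geq1$. Put
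\begin{equation}\label{eq:height}
 x_3=q(\Imm w-\pi\kappa)+\sum_k\bigl(\alpha_k\log|w-\tilde w_k|+2\Ree B_k\bigr),\qquad\omega=\partial x_3=-\tfrac{\ii q}2G\,dw .
\end{equation}
Where all $|w-w_k|\geq\frac1{10}$, we have $G=1+O(L^{-1}\sum_k|w-w_k|^{-1})$. Decompose $\log G$ by Cauchy integrals over the circles $|w-w_k|=\frac1{10}$. This gives
$G=\prod_kG_k$, where $\log G_k$ is holomorphic for $|w-w_k|>\frac1{10}$ and
\[
 \log G_k=O\bigl(L^{-1}|w-w_k|^{-1}\bigr)\qquad\text{for }|w-w_k|\geq\tfrac15 .
\]
The formula $G_k=G/\prod_{j\neq k}G_j$ extends $G_k$ to $\cD$. For $m=0,1$ define
\[
 \varphi^m=\frac q2\,e^{(-1)^mw}\prod_{k\equiv m}(1+A_k)\prod_{k\not\equiv m}\frac{G_k^2}{1+A_k}\;dw .
\]
Then $\varphi^0\varphi^1=-\omega^2$. Points $w_k$ of opposite parity are at least $2L$ apart. So on $\Delta_k\cap\cD$,
\begin{equation}\label{eq:local}
 \varphi^k=De^{\mathsf x_k}(1+A_k)\bigl(1+O(L^{-2})\bigr)d\mathsf x_k,\qquad
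 \Bigl|\frac{\varphi^{k+1}}{\varphi^k}\Bigr|^{1/2}=\Bigl|\frac\omega{\varphi^k}\Bigr|\leq C_0\frac{\varepsilon_1+|\alpha_k|}{|\zeta_k|}+\frac{CL}D ,
\end{equation}
with an absolute constant $C_0$. In particular $\varphi^0$ and $\varphi^1$ have no common zero.

Define $z$ by $z(0)=-D$ and integration along the imaginary axis and then horizontally. Inside a disk $\Delta_k$ we use segments along which $\arg\zeta_k$ is constant and one arc along which $|\zeta_k|$ is constant.

\begin{lemma}\label{lem:global}
On $\cD$ we have $z+D=q\sinh(\Ree w)\,e^{\ii\Imm w}+O\bigl(L^{-2}q\cosh(\Ree w)\bigr)$.
\end{lemma}

\begin{proof}
Let $R^m$ be the quotient of $\varphi^m$ by the corresponding form of the helicoid. Outside $\Delta_1,\dots,\Delta_N$ we have $R^m=1+O(1/L)$, and
$R^m=1+O(L^{-2})$ if also $(-1)^m\Ree w\geq-L/2$. On the imaginary axis $dR^m/dw=O(L^{-1}(L^2+|w|^2)^{-1})$. After an integration by parts, the axis therefore contributes an error
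$O(qL^{-2})$. The horizontal part contributes $O(L^{-2}q\cosh\Ree w)$, since $|e^{(-1)^mw}|\leq e^{-L/2}$ wherever the better bound on $R^m$ is not available. Inside $\Delta_k$ the error is
$O(D/L^2+\log D)$ by~\eqref{eq:local}.
\end{proof}

\subsection{Periods and boundary curves}

\begin{proposition}\label{prop:outer}
There is $\varepsilon_0=\varepsilon_0(N)>0$ with the following property. If $p\leq\varepsilon_0$, $\|d_k\|_{C^4}\leq\varepsilon_0$ and $L\geq L_0(p)$, then the unknowns can be chosen, continuously in
$(\alpha,d)$, so that $X$ is well defined on $\cD$ and maps the circle $|\zeta_k|=1$ onto a curve
\[
 \{(3e^{\ii\theta},\,d_k(\theta)+\mu_k)\},\qquad\mu_k\in\R .
\]
As $L\to\infty$ the unknowns converge, uniformly in the data, and $\epsilon_k\to0$. The limiting forms in the coordinate $\zeta_k$ describe a minimal graph $Y_k^\infty$ over $|z|\geq3$
with boundary values $d_k$. The function $Y_k^\infty-\alpha_k\log|z|$ is bounded, with gradient $O(|z|^{-2})$.
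\end{proposition}

\begin{proof}
Let $\Pi_k$ be the period of $dz_k$ on the circle $|\zeta_k|=1$. Let $Z_k$ be the primitive of $dz_k-\frac{\Pi_k}{2\pi}d\arg\zeta_k$ on that circle with mean
$z_k^0$. With $\delta_k$ real we must solve
\[
 \Pi_k=0,\qquad D^{-1}(z_k-Z_k)\big|_{\zeta_k=-1}=0,\qquad|Z_k|^2-9=0,\qquad x_3-d_k\bigl((-1)^k\arg Z_k\bigr)=\text{const}.
\]
The last two are equations in $C^{1,\nu}$ of the circle.

As $L\to\infty$, on the circle and uniformly in the unknowns and the data,
\[
 \varphi^k\to3(1+\delta_k)e^{\epsilon_k}(1+A_k)\,d\zeta,\qquad\omega\to\frac{\alpha_kd\zeta}{2\zeta}+dB_k ,
\]
and hence $\varphi^{k+1}=-\omega^2/\varphi^k$ converges too. By Lemma~\ref{lem:global} the second expression tends to $e^{\epsilon_k}-1$. The forms depend holomorphically on the unknowns when
$\delta_k$ is allowed to be complex. So Cauchy's estimates show that the system converges in $C^1$ on the ball of radius $\varepsilon_1/2$.

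The limit system does not involve $p$. For $\alpha=0$ and $d=0$ it is solved by zero, where $Z_k=3\zeta$. Write $A_k=a/\zeta+A^*$ with $A^*=O(\zeta^{-2})$. The four linearized expressions are
\[
 6\pi\ii a,\qquad\epsilon_k,\qquad18(\delta_k+\Ree\epsilon_k)+6\Ree\Bigl(\zeta^{-1}\Bigl(z_k^0+3\int_\infty^\zeta A^*\Bigr)\Bigr),\qquad2\Ree B_k\ \text{ modulo constants}.
\]
A real $C^{1,\nu}$ function on the circle is, in exactly one way, a constant plus the real part of a holomorphic function on $|\zeta|>1$ that vanishes at infinity and is $C^{1,\nu}$ up to the circle. So the
linearization is an isomorphism. For small $\varepsilon_0$ and large $L$, the Newton map built from it is a uniform contraction of a small fixed ball.
This gives the solution, its continuity and its convergence.

In the limit, $\epsilon_k=0$ and $z_k=3(1+\delta_k)\zeta+O(1)$. The map $z_k$ is close to $3\zeta$ in the Lipschitz seminorm and sends the unit circle onto $|z|=3$. Finally
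$x_3=\alpha_k\log|\zeta|+2\Ree B_k+\text{const}$. This gives the claims on $Y_k^\infty$.
\end{proof}

From now on $X$ is this immersion. By Lemma~\ref{lem:global} and~\eqref{eq:height} it is proper, and by construction its end is helicoidal.

\begin{lemma}\label{lem:sheets}
The part of $X$ over $|z|\leq D/2$ consists of graphs $Y_j$, $j\in\Z$, parametrized by subsets of $\Delta_j$. They are defined on $3\leq|z|\leq D/2$ if
$1\leq j\leq N$, and on the whole disk otherwise. They satisfy
\begin{equation}\label{eq:Y}
 Y_j=(j-\kappa)pL+q\arg(1+z/D)+\sum_k\bigl(\alpha_k\log|w-\tilde w_k|+2\Ree B_k\bigr)+O(1/L).
\end{equation}
For $1\leq k\leq N$ we have $|\nabla Y_k|\leq C(|z|^{-1}+L/D)$ and
\begin{equation}\label{eq:mu}
 \mu_k=L\bigl((k-\kappa)p-\alpha_k\bigr)+O(\log L),\qquad Y_k=\mu_k+\alpha_k\log|z|+q\arg(1+z/D)+O(1).
\end{equation}
Moreover $Y_k-\mu_k-Y_k^\infty\to0$ locally uniformly as $L\to\infty$, uniformly in the data.
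\end{lemma}

\begin{proof}
By Lemma~\ref{lem:global}, a point with $|z|\leq D/2$ lies in some $\Delta_j$, and there $\mathsf x_j=\log(1+z_j/D)+O(L^{-2})$. By~\eqref{eq:local} and the bounds on $R^m$, the map $z_j/D$ differs from
$e^{\mathsf x_j}-1$ on $\Delta_j\cap\cD$ by a map with small Lipschitz constant. So it is bi-Lipschitz. It sends $\partial\Delta_j$ outside the disk $|z|\leq D/2$, and the inner circle, if there is one, onto
$|z|=3$. This gives the graphs, and shows that $|\zeta_k|$ and $|z|$ are comparable on $Y_k$.

Formula~\eqref{eq:Y} is now~\eqref{eq:height}, and the gradient bound is~\eqref{eq:local}. On $Y_k$ we have $\log|w-\tilde w_k|=\log(|z|/D)+O(1)$, and
$\log D=L+O(\log L)$. The other logarithms are $O(\log L)$ and have bounded oscillation on $\Delta_k$. This gives~\eqref{eq:mu}. The last claim follows from the convergence of the
unknowns.
\end{proof}

\subsection{The torque}

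\begin{lemma}\label{lem:torque}
Consider a sequence $L\to\infty$ with all $\mu_k=0$. Suppose that each $Y_k$ converges locally uniformly to a function
\[
 (k-\kappa)p\log|z|+\mathrm{const}+\Ree(\fd_k/z)+O(|z|^{-2}).
\]
Let $\bT$ be the sum of the torques across $|z|=3$ of the graphs $Y_k$, for $k$ in a fixed subset of $\{1,\dots,N\}$. Let $\bT^{\rm v}$ be its vertical component, and assume $|\bT|\leq C|\bT^{\rm v}|$. Then, with
$T_k$ as in Section~\ref{sub:chain} and the sum over the same subset,
\[
 D\,\bT^{\rm v}\to-2\pi p\,\Imm\sum_k\fd_kT_k .
\]
\end{lemma}

\begin{proof}
Let $Y=Y_k$, and work on $4\leq|z|\leq D/3$. By interior estimates and the minimal surface equation,
\[
 |\Delta Y|\leq C(|z|^{-1}+L/D)^3|z|^{-1}\leq C|z|^{-15/4}.
\]
Integrate $\Delta Y$ over this annulus against the kernel $\frac1{2\pi}\bigl(\log|1-z'/z|+\Ree(z'/z)\bigr)$. The result $v$ has $\Delta v=\Delta Y$ and
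$|v|+|z||\nabla v|\leq C|z|^{-7/4}$. Hence
\[
 Y=\alpha'\log|z|+\sum_{n\in\Z}\Ree(\mathsf c_nz^n)+v .
\]
By~\eqref{eq:mu}, $Y$ is $O(1)$ on $|z|=4$ and $O(L)$ on $|z|=D/3$. So $\mathsf c_n=O(L(3/D)^n)$ and $\mathsf c_{-n}=O(4^n)$ for $n\geq1$. Take first Fourier coefficients on a fixed circle, let
$L\to\infty$, and then let the radius tend to infinity. This shows $\mathsf c_{-1}\to\fd_k$.

To find $\mathsf c_1$, use~\eqref{eq:Y} on the circle $|y|=\frac14$, where $y=z/D$. Up to a constant and $o(1)$, the function $Y$ equals there
\[
 q\arg(1+y)+p\sum_{j\equiv k}(j-\kappa)\log\bigl|\log(1+y)+\ii\pi(k-j)\bigr| .
\]
The linear term of this function is $\Ree\bigl((-\ii q+pT_k)y\bigr)$. Thus $D\mathsf c_1=-\ii q+pT_k+o(1)$.

Now compute the torque on the circle of radius $R=D/4$, where $|Y|\leq CL$ and $|\nabla Y|\leq CL/D$. Its vertical component is
\[
 -\int_0^{2\pi}\frac{RY_rY_\theta\,d\theta}{\sqrt{1+|\nabla Y|^2}}=-2\pi\sum_{n\geq1}n^2\Imm(\mathsf c_n\mathsf c_{-n})+O(LD^{-7/4})=-2\pi\Imm(\mathsf c_1\mathsf c_{-1})+o(1/D).
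\]
Its horizontal component, as a complex number, is
\[
 -\ii\int_0^{2\pi}(RY_r-Y)Re^{\ii\theta}d\theta+O(L^3/D)=2\pi\ii\,\mathsf c_{-1}+O(D^{-3/4}).
\]
Sum over $k$. The first formula gives $\bT^{\rm v}=O(L/D)$. The hypothesis and the second formula then give $\sum_k\mathsf c_{-1}=O(D^{-3/4})$. So the common term $-\ii q$ of
$D\mathsf c_1$ contributes $o(1)$ to $D\bT^{\rm v}$, and the claim follows.
\end{proof}

\section{Embeddedness and the proof of the main theorems}\label{sec:proof}

\subsection{Separation of the sheets}

\begin{lemma}\label{lem:embcore}
For small $\tau$ the surface $M_u$ of Proposition~\ref{prop:solve} is embedded and meets $\Ball$ only in its boundary. This boundary is isotopic to the diagram of the pattern. For
$|z|\geq2$ we have $y_{k+1}-y_k\geq\tau s/C$.
\end{lemma}

\begin{proof}
Cut $M_u$ along the waists into pieces $M^1,\dots,M^N$, and put $c_0=c_N=0$. By~\eqref{eq:fields} and Lemma~\ref{lem:heights}, on $M^k$,
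\[
 -c_{k-1}\tau s-O(\tau)\leq y-\alpha_k(1+t)\leq c_k\tau s+O(\tau).
\]
The upper bound improves to $O(\tau)$ outside the half disks $\{r\leq r_0\}$ of interface $k$. The lower bound improves in the same way outside those of interface $k-1$.
Since $\alpha_{k+1}-\alpha_k=2c_k\tau s$, nonconsecutive pieces are disjoint, and $M^k$ lies below $M^{k+1}$ outside the half disks of interface $k$. This includes the last claim. In such a half disk, for $r\geq\rho$,
\[
 y_{k+1}-y_k\geq2c_k\tau s+2a_e\log\rho-O(\tau)=\tfrac12c_k\tau s-O(\tau)>0 .
\]
For $r\leq2\rho$ the surface differs from the half catenoid by $o(a_e)$ in $C^1$ with respect to $(\sigma,\phi)$. So it is embedded there, and its coordinate $t$ is a positive multiple of
$\cos\phi$. Elsewhere each piece is a graph. The boundary thus consists of $N$ vertically ordered curves with one band surgery at each bridge.
\end{proof}

\begin{lemma}\label{lem:embouter}
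Consider a sequence $L\to\infty$ with all $\mu_k=0$. Suppose that $Y_1,\dots,Y_N$ converge locally uniformly to strictly ordered functions on $|z|\geq3$. Then for large $L$ the map $X$ is injective, and it
meets the cylinder $\{|z|\leq3,\ |x_3|\leq1\}$ only in its boundary.
\end{lemma}

\begin{proof}
\emph{Over $|z|\leq D/2$.} By~\eqref{eq:mu}, $\alpha_k\to(k-\kappa)p$. For $1\leq k<N$ we get $Y_{k+1}-Y_k\geq\frac p2\log|z|-C$. This is positive outside a fixed disk, and inside that disk we
use the hypothesis. By~\eqref{eq:Y} and~\eqref{eq:mu},
\[
 Y_1-Y_0\geq\kappa pL-o(L),\qquad Y_{N+1}-Y_N\geq pL-o(L),
\]
and all other consecutive differences are $pL+O(\log L)$. So the graphs are disjoint. For $|z|\leq3$, formula~\eqref{eq:Y} gives $Y_0<-1$ and $Y_{N+1}>1$.

\emph{Over $|z|>D/2$.} Let $X(w)=X(w')$. By Lemma~\ref{lem:global} both points are at distance at least $\frac14$ from $w_1,\dots,w_N$, and
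$|\Ree w|-|\Ree w'|=o(1)$. Put $\lambda=|\Imm(w-w')|$. Then $|w-\tilde w_k|$ and $|w'-\tilde w_k|$ differ by at most $2L+\lambda+2$. So~\eqref{eq:height} gives
$q\lambda\leq C\log(L+\lambda)$, and hence $\lambda=o(1)$. Lemma~\ref{lem:global} now yields $w-w'=o(1)$. On the disk of radius $\frac1{20}$ around $w$, the three forms agree
with those of the helicoid up to factors $1+O(1/L)$. So $X$ is injective on a disk of fixed radius around $w$, and $w=w'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}

Take the configuration of Propositions~\ref{prop:pattern} and~\ref{prop:balance}, and $h=0$. Fix $\theta_{e_0}$, and let the other angles vary in a small ball around the
balanced ones. Let $J_0$ be the Jacobian of $(F_e)_{e\neq e_0}$ at the centre. By Proposition~\ref{prop:force}(1), for small $\tau$ the continuous map
\[
 \theta\longmapsto\theta-(\pi\tau^2J_0)^{-1}(\Phi_e)_{e\neq e_0}
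\]
sends the ball into itself. At a Brouwer fixed point, $\Phi_e=0$ for $e\neq e_0$. On each end the vertical torque across $|z|=R$ is independent of $R$ and is $O(1/R)$, so it
is zero. By Proposition~\ref{prop:force}(3) and~(2), $\Phi_{e_0}=0$ and all $\lambda_e=0$.

So $M_u$ is minimal and orthogonal to $\Sph$. It is connected, since no interface is empty. By Lemma~\ref{lem:embcore} it is embedded, with boundary tree $T$. By
Proposition~\ref{prop:solve} its $\ell$ ends are catenoidal and parallel, and its total curvature is finite. Finally $\overline M$ has Euler characteristic $\ell-E=2-b-2\gamma$, so the genus is $\gamma$.
\qed

\subsection{Proof of Theorem~\ref{thm:one}}

Use the chain of Section~\ref{sub:chain}, with $\kappa$ from Lemma~\ref{lem:Theta}. Choose an interval $I=[\vartheta_-,\vartheta_+]$ with
$\Imm(e^{\ii\vartheta_\pm}\Theta)=\pm|\Theta|$. If $\gamma=0$, take any $\kappa\in(0,1)$ and omit all angles below. The parameters range over the closed convex set
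\[
 \theta_1\in I,\qquad|\upsilon|\leq r_1,\qquad|\beta_k-2(k-\kappa)|\leq1/s,\qquad|h_k|\leq\tau^2 .
\]
We first fix a small $r_1$, then a small $\tau$, and finally let $L\to\infty$.

\emph{The fixed point.} Put $p=2\tau s$. Solve the stack by Proposition~\ref{prop:solve}, and let $d_k$ be the restriction of $y_k$ to $|z|=3$. By interior estimates, $d_k$ is $O(\tau s)$ in $C^4$ and depends
continuously on the parameters. So Proposition~\ref{prop:outer} applies to $(\alpha,d)$. Let $\chi_1$ be a cutoff equal to $1$ for $|z|\leq4$ and to $0$ for $|z|\geq5$, and put
\[
 \widetilde Y_k=\chi_1(Y_k-\mu_k)+(1-\chi_1)Y_k^\infty .
\]
With $\pi_I$ the nearest point projection onto $I$, consider the continuous map
\[
 \theta_1\mapsto\pi_I(\theta_1-\Phi_{e_1}),\qquad\upsilon\mapsto\upsilon-(\pi\tau^2J)^{-1}(\Phi_{e_i})_{i\geq2},\qquad\alpha\mapsto\alpha+\mu/L,\qquad h_k\mapsto\mathcal M(\widetilde Y_k).
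\]
The new $\upsilon$ lies in its ball by Proposition~\ref{prop:force}(1). The new $\alpha_k$ is $(k-\kappa)p+o(1)$ as $L\to\infty$, by~\eqref{eq:mu}. The new $h_k$ is supported in
$4\leq|z|\leq5$, and it tends to zero in $C^1$ by Lemma~\ref{lem:sheets} and interior estimates. So for large $L$ the map sends the parameter set into a compact
subset of itself. By Schauder's theorem it has a fixed point.

\emph{Matching.} At a fixed point $\mu=0$, and $\Phi_{e_i}=0$ for $i\geq2$. The latter forces $\upsilon\to0$ as $\tau\to0$, uniformly in $L$. The functions $y_k$ and
$\widetilde Y_k$ both solve $\mathcal M(y)=h_k$ on $|z|>3$, with boundary values $d_k$. Their difference is bounded, with gradient $O(|z|^{-2})$. Test the two equations with this difference. The
strict convexity of the area integrand gives $y_k=\widetilde Y_k$. Thus $y_k=Y_k$ on $3\leq|z|\leq4$, and
\[
 \Sigma=\bigl(M_u\cap\{|z|\leq3\}\bigr)\cup X(\cD)
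\]
is a smooth surface. It is minimal and orthogonal to $\Sph$ as soon as $\Phi_{e_1}=0$.

\emph{The last force.} Choose a sequence $L\to\infty$ along which the fixed points converge. Then $h\to0$, so the $Y_k$ converge locally uniformly to the sheets $y_k$ of a stack with $h=0$. Since $\|u\|_\cX\leq\tau^{4/3}$,
formula~\eqref{eq:fields} and Lemma~\ref{lem:pole} give their coefficients
\[
 \fd_k=\tfrac12\bigl(a_{e_k}e^{\ii\theta_k}-a_{e_{k-1}}e^{\ii\theta_{k-1}}\bigr)+O(\tau^{4/3}),
\]
where terms of absent bridges are omitted. Hence $\sum_{k\leq\gamma+1}\fd_kT_k=-\frac\tau2(e^{\ii\theta_1}\Theta+o(1))$ as $\tau\to0$.

By Proposition~\ref{prop:force}(3), the total torque of the sheets $1,\dots,\gamma+1$ has vertical part $\Phi_{e_1}$ and norm at most $C|\Phi_{e_1}|$. So Lemma~\ref{lem:torque} applies and gives
\[
 \lim_{L\to\infty}D\,\Phi_{e_1}=\pi p\tau\bigl(\Imm(e^{\ii\theta_1}\Theta)+o(1)\bigr).
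\]
Here $\theta_1$ is the limiting angle, and $o(1)$ refers to $\tau\to0$. A fixed point with $\theta_1=\vartheta_-$ would have $\Phi_{e_1}\geq0$, and one with $\theta_1=\vartheta_+$ would have
$\Phi_{e_1}\leq0$. For small $\tau$ and large $L$ the formula excludes both. So $\theta_1$ is interior, and $\Phi_{e_1}=0$.

\emph{Embeddedness and type.} The part $M_u\cap\{|z|\leq3\}$ lies in the slab $|x_3|<1$. By Lemmas~\ref{lem:embcore} and~\ref{lem:embouter}, $\Sigma$ is properly embedded and has $b$
nested boundary curves. It is connected, because every sheet is attached to $\cD$, and it has one helicoidal end. The inner part consists of $N$ annuli and $\gamma$ bands, and $\cD\cup\{\infty\}$ is a
sphere with $N$ holes. So the compactification of $\Sigma$ has Euler characteristic $-\gamma+2-N=2-b-2\gamma$, and the genus is $\gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

For $\ell=1$ use Theorem~\ref{thm:one}. For $\ell\geq3$ use Theorem~\ref{thm:tree} with the star with $b$ edges. The case $\ell=2$ is part of Kozyrev's
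theorem~\cite[Theorem~A]{Ko1}, stated in the introduction. \qed

\section{Remarks and questions}

\paragraph{Helicoids with handles.} Complete embedded helicoids of every genus, without boundary, were constructed by Hoffman, Traizet and White~\cite{HTW} by a counting argument
with symmetries. Theorem~\ref{thm:one} does not use them. Its handles are created at the sphere, and the construction imposes neither a symmetry nor a condition on the flux of the end.

\paragraph{Arrangements.} By Theorem~\ref{thm:tree}, any family of trees of bounded diameter can be realized with a fixed number of ends. By
Theorem~\ref{thm:one}, the number of ends and the genus do not bound the diameter of the boundary tree when the total curvature is infinite. We have not settled the following.

\begin{question}
If the total curvature is finite, is the diameter of the boundary tree bounded in terms of $\ell$? In particular, must the tree be a star when $\ell=2$?
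\end{question}

\end{document}
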